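# Critical Bias and Velocity Jump of Walkers among Dilute Random Traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biased walkers that survive among static traps of concentration $c$ start to drift at a critical bias $b_c$. In dimension $d\ge2$ their velocity then jumps from zero to a value $v_c$. We determine both quantities as $c\to0$, with proofs and error bounds. In $d=2$ the $\sqrt c$ laws proposed from simulations fail: instead $\ln b_c\simeq 2v_c\simeq\sqrt{4\pi c/\ln(1/c)}$. For $d\ge3$ we obtain the exact amplitude of $v_c$, also for soft traps. For $d=2,3,4$ we find the leading corrections to $b_c$. The expansions follow from one estimate, which shows that the Rosenstock approximation with a bias-dependent escape probability stays accurate up to the transition.

## I. Introduction

A particle pushed through a medium with absorbing sites can survive by hiding in a large empty region, or by following the force and missing every trap on its way. The same competition governs the unfolding of a self-attracting polymer and the tilting of a flux line among columnar defects [1].

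Let each site of $\mathbb Z^d$, $d\ge2$, be a trap independently with probability $c$. Steps in the directions $\pm e_1$ have weights $b^{\pm1}$, and all other steps have weight 1. We write
$$h=\ln b>0,\qquad \lambda=-\ln(1-c),\qquad \gamma(h)=\ln\Big(1+\frac{\cosh h-1}{d}\Big).$$
Without traps the velocity is $v_0=\gamma'(h)$, and the probability $q=q(h)$ of never returning to the start is given by
$$1/q=\sum_{t\ge0}e^{-\gamma t}p_t(0),\tag{1}$$
where $p_t$ is the unbiased propagator. For $d\ge3$ we put $q_d=q(0)$, so that $q_3=0.659\ldots$. The survival probability $P(c,t)$, averaged over the traps, decays at the rate $\alpha=-\lim t^{-1}\ln P(c,t)$. The velocity of the survivors is $v=\lim\langle x_1\rangle/t$.

Walkers are localized below a critical field $h_c=\ln b_c>0$ and drift above it [2–5]. Mehra and Grassberger [1] found numerically that this transition is of first order. Ioffe and Velenik [6] proved it (see also [7]). We use their theorem in the following form: $v$ exists for all $h$, vanishes for $h<h_c$, and is positive and continuous for $h\ge h_c$.

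These proofs do not give the size of the jump $v_c=v(h_c)$. In [1] both $h_c$ and $v_c$ were claimed to scale as $\sqrt c$, in $d=2$ and $d=3$. Rigorous asymptotics were known for $h_c$ to leading order, for weak integrable potentials [8] and, through the work of Mountford and Mourrat [9], for general weak potentials in $d\ge3$. For hard traps their formula reads $h_c\simeq\sqrt{2dq_dc}$. They also proposed a formula for the speed, and left its proof open. Low-density expansions for unbiased walkers [10] and a self-consistent approximation for the screening length [11] are related to our formulas, but they give no control at the transition.

Our main result is the following. Let
$$\delta=\frac1{\ln^2 h}\ \ (d=2),\qquad \delta=h^2\ln\frac1h\ \ (d=3),\qquad \delta=h^2\ \ (d\ge4).$$
*There are constants $h_0,C>0$, depending only on $d$, such that for all $c$ and all $h$ with $h_c\le h<h_0$,*
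$$(1-C\delta)\,\lambda q(h)\le\alpha\le\lambda q(h),\qquad (v-v_0)^2\le C\delta\,\lambda q(h).\tag{2}$$

Put $L=\ln(1/c)$. As $c\to0$, Eq. (2) yields
$$
\begin{aligned}
d=2:&\quad h_c^2=\frac{4\pi c}{L+\ln L+\ln(8/\pi)+O(L^{-1}\ln L)},\\
d=3:&\quad h_c=\sqrt{6q_3c}+\frac{9q_3^2}{2\pi}\,c+O(c^{3/2}L),\\
d=4:&\quad h_c^2=8q_4c+\frac{32q_4^3}{\pi^2}\,c^2L+O(c^2),\\
d\ge5:&\quad h_c^2=2dq_dc+O(c^2),
\end{aligned}\tag{3}
$$
and
$$v_c=\frac{h_c}{d}\times\begin{cases}1+O(1/L),&d=2,\\ 1+O(\sqrt{cL}),&d=3,\\ 1+O(\sqrt c),&d\ge4.\end{cases}\tag{4}$$
We also show that the order of the error in $\alpha$ is optimal in $d=2$. For $d\ge3$ we give explicit bounds at every concentration, and we prove the speed formula of [9] along a lattice axis.

Averaging over the traps gives $P(c,t)=e^{-\gamma t}E[e^{hx_1-\lambda s}]$. Here $E$ refers to unbiased $t$-step walks with end point $x$, and $s$ counts the distinct sites visited. Since $s$ is subadditive under concatenation, the free energy
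$$f(h,\lambda)=\lim t^{-1}\ln E[e^{hx_1-\lambda s}]=\gamma-\alpha$$
exists. It is jointly convex on $\mathbb R\times[0,\infty)$, with $f(h,0)=\gamma(h)$ and $f(0,\lambda)=0$ [12]. By convexity and the theorem quoted above, $f=0$ for $0\le h\le h_c$, while $f>0$ and $\partial_hf=v$ for $h>h_c$.

The proof uses convexity to reduce everything to the mean number of visits per visited site. We bound this number by an electrostatic variational principle, in the spirit of classical bounds on trapping rates [13]. The difficulty is that survivors select an atypical trap configuration. We control this by cutting their paths at the two faces of a slab.

## II. Drifting Walkers

Without traps, the biased walker visits on average $qt+o(t)$ sites. Jensen's inequality therefore turns the Rosenstock approximation [14] into a bound,
$$\alpha\le\lambda q.\tag{5}$$

For the opposite direction we use crossing paths, whose duality with $f$ is well known [3,4]. Call the hyperplane $x_1=n$ *level* $n$. A path $w$ has $|w|$ steps and visits a set $R$ of $s$ sites. For $u>0$ define
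$$A_n=\sum_{w:\,0\to\text{level }n}(2de^{u})^{-|w|}e^{-\lambda s},\qquad \beta(u,\lambda)=-\lim_{n\to\infty}\frac1n\ln A_n,$$
and let $\langle\cdot\rangle_n$ be the average with these weights. The limit exists because the sum over first-passage paths is supermultiplicative and lies between $(1-e^{-u})A_n$ and $A_n$.

Let $f(h,\lambda)>0$ and set $u=f(h,\lambda)$. For $h'>0$,
$$\sum_{n\in\mathbb Z}e^{h'n}A_{|n|}=\sum_te^{-ut}E[e^{h'x_1-\lambda s}].$$
By convexity of $f$, the right side converges for $h'<h$ and diverges for $h'>h$. Hence $\beta(f(h,\lambda),\lambda)=h$ wherever $f>0$.

The functions $-n^{-1}\ln A_n$ are concave in $(u,\lambda)$. Their gradients $(\langle|w|\rangle_n,\langle s\rangle_n)/n$ are therefore bounded, and any limit point $(\tau,r)$ is a supergradient of $\beta$. Clearly $\tau\ge1$. Put $\rho=r/\tau$, the number of distinct sites per step. Evaluating the supergradient inequality at $(f(h',\lambda'),\lambda')$ gives
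$$f(h',\lambda')\ge f(h,\lambda)+\frac{h'-h}{\tau}-\rho\,(\lambda'-\lambda).\tag{6}$$
This holds near $(h,\lambda)$, and then everywhere by convexity. In particular $1/\tau=v$.

Now set $\lambda'=0$, use $\gamma''\le1$, and choose $h'-h=v-v_0$. Together with (5), this gives
$$\lambda\rho+\tfrac12(v-v_0)^2\le\alpha\le\lambda q.\tag{7}$$
A lower bound on $\rho$ thus controls both the decay rate and the velocity.

Let $\omega$ be the set of traps and $\mathbb E$ the average over it. Let $G_\omega(x,y)$ be the sum of $(2de^u)^{-|w|}$ over paths from $x$ to $y$ that avoid $\omega$. For fixed $\omega$, a crossing path that visits $z$ does so on average $G_\omega(z,z)$ times, as one sees by cutting it at its first visit. For a fixed surviving path, the traps outside $R$ keep their original distribution. Hence
$$\langle|w|+1\rangle_n=\Big\langle\sum_{z\in R}\mathbb E\,G_{\omega\setminus R}(z,z)\Big\rangle_n.\tag{8}$$

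For $d\ge3$ we have $G_\omega(z,z)\le1/q_d$, a bound also used in work on the continuity of Lyapunov exponents [15]. It gives $\rho\ge q_d$. From (7), and from (6) at $h'=\lambda'=0$, we obtain for **every** $c$ and all $h\ge h_c$
$$\lambda q_d\le\alpha\le\lambda q,\qquad (v-v_0)^2\le2\lambda(q-q_d),\qquad v\ge\frac{\lambda q_d}{h}.\tag{9}$$
The end point $h=h_c$ is included by continuity. This argument misses the corrections in (3), and it gives nothing in $d=2$.

## III. Weak Bias

We now prove $\rho\ge(1-C\delta)q$. Until the last step we assume that $h$ is small, that $u=f(h,\lambda)>0$, and that
$$\tfrac12\le\lambda q/\gamma\le2.\tag{10}$$
The constants $C,a>0$, and those implied by $O$ and $\asymp$, depend only on $d$. In particular they are uniform as $u\to0$.

Let $\Delta$ be the unbiased transition operator minus the identity, and let $\Gamma_m=(m-\Delta)^{-1}$. Define
$$\mu=e^\gamma-1,\quad \kappa=e^u-1,\quad \sigma=\mu-\kappa,\quad \ell=\lceil1/h\rceil,\quad k(x)=\Gamma_\mu(x),\quad g=k(0).$$
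Then $1/q=e^\gamma g$, $\mu\asymp\ell^{-2}$ and $c\asymp\lambda\asymp\mu g$. Also $g\asymp\ln\ell$ for $d=2$, and $g\asymp1$ otherwise. By (5) we have $\sigma\le e^\gamma\alpha\le\lambda/g$, so that
$$0\le\sigma\le\mu,\qquad \sigma g\,\frac{1-c}{c}\le1.\tag{11}$$

We need two standard facts about simple random walks [16]. The first follows by summing the Gaussian upper bound on $p_t$:
$$k(x)\le C\phi(x)e^{-2ah|x|},\qquad 
\phi(x)=\begin{cases}1+\ln_+\dfrac{\ell}{1+|x|},&d=2,\\[4pt] (1+|x|)^{2-d},&d\ge3,\end{cases}\tag{12}$$
and $\Gamma_0\le C\phi$ for $d\ge3$. The second is that in $d=2$, even for $u=0$,
$$G_\omega(z,z)\le C\ln\big(3+\operatorname{dist}(z,\omega)\big).\tag{13}$$
Indeed, for a single trap the left side is at most twice the potential kernel.

Let $K(x)=\phi(x)^2$ for $|x|\le\ell$, and $K(x)=0$ otherwise. Put $M=\ell^2,\ \ln\ell,\ 1$ for $d=2$, $d=3$, $d\ge4$ respectively. The sum of $\phi^3$ over any ball of radius $\ell$ is at most $CM$. Hölder's inequality and the definition of $\delta$ then give
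$$(K*k)(x)\le CMe^{-ah|x|},\qquad \delta\asymp\mu M/g^2.\tag{14}$$

For a finite set $R$ and $z\in R$, define
$$g(z,R)=e^{-u}\,\mathbb E\,G_{\omega\setminus R}(z,z),\qquad N_z=\sum_{y\in R}e^{-ah|y_1-z_1|}.$$
The next two subsections prove that *for every such $R$ and $z$,*
$$g(z,R)\le g+Cg\delta\,(1+\lambda N_z)^3+C\mu\sum_{y\in R}K(y-z).\tag{15}$$

Take $z=0$, and write $\omega_y=1$ if $y$ is a trap outside $R$, and $\omega_y=0$ otherwise. Round brackets denote the $\ell^2$ inner product. The function $U=e^{-u}G_{\omega\setminus R}(0,\cdot)$ vanishes on the traps and satisfies $U(0)=(U,(\kappa-\Delta)U)$. For any summable charge $\xi$ carried by the traps, we also have $U(0)=(U,1_0-\xi)$. The Cauchy–Schwarz inequality gives Thomson's principle,
$$U(0)\le(1_0-\xi,\Gamma_\kappa(1_0-\xi)).$$
Write $\xi=\sigma k+\zeta$ and use the resolvent identity $\Gamma_\kappa(1_0-\sigma k)=k$. We obtain
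$$U(0)\le g-\sigma\|k\|^2-2(k,\zeta)+(\zeta,\Gamma_\kappa\zeta).\tag{16}$$

### A. $d\ge3$

Choose $\xi(y)=\sigma k(y)\omega_y/c$. On $R$ we have $\zeta=-\sigma k$. Elsewhere the $\zeta(y)$ are independent and centered, with variance $\sigma^2k(y)^2(1-c)/c$. We average (16) and use (11) and $\sigma\Gamma_\kappa(k1_R)\le\Gamma_\kappa-k$. This gives
$$g(0,R)\le g+\sigma\|k\|^2\,\frac{\Gamma_0(0)-g}{g}+2\mu\sum_{y\in R}k(y)\Gamma_0(y).$$

By (12), $\|k\|^2\le(k,\Gamma_0)\le C\ell$. Moreover $\Gamma_0(0)-g=\mu(k,\Gamma_0)$. The second term is thus at most $C\mu\le Cg\delta$.

In the last term, sites with $|y|\le\ell$ produce the $K$-sum in (15). The remaining sites contribute at most
$$C\mu\ell^{4-2d}N_0\le Cg\delta\,\lambda N_0,\tag{17}$$
since $\ell^{6-2d}\le CM$. This proves (15). Inequality (17) holds in $d=2$ as well.

### B. $d=2$

Here $\Gamma_\kappa$ diverges as $\kappa\to0$, so $\zeta$ must be exactly neutral. Let $p=\mu k$, which is a probability distribution, and put
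$$\theta=\sigma/\mu,\qquad Y=\sum_{y\in R}p(y),\qquad \eta(y)=1+h|y|.$$
By (12), all mixed moments of $k$ and $\eta$ under $p$ are bounded by constants, and $p*k\le\mu\|k\|^2\le C$. Recall that $g\delta\asymp1/g$.

*Exceptional cases.* The line $y_1=0$ contains at most $N_0$ sites of $R$. The distance to the nearest trap is therefore at most $N_0$ plus a geometric variable of mean $1/c$. By (13),
$$\big(\mathbb E\,U(0)^2\big)^{1/2}\le C\ln(3+N_0+1/c)\le Cg(1+\lambda N_0).\tag{18}$$
Cauchy–Schwarz and (12) give $Y^2\le C\mu N_0$. If $Y>1/4$, then $\lambda N_0\ge g/C$, and (18) already implies (15).

Assume from now on that $Y\le1/4$, and let $T=c^{-1}\sum_yp(y)\omega_y$. This is a sum of independent nonnegative terms, and its mean is $1-Y$. The second moments of the terms add up to at most $\|p\|^2/c\le C/g$. The exponential Chebyshev inequality, with $e^{-x}\le1-x+x^2/2$, shows that $T<1/2$ has probability at most $e^{-g/C}$. By (18), this event contributes at most $C(1+\lambda N_0)/g$ to $\mathbb E\,U(0)$.

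*The trial charge.* For $T\ge1/2$ choose $\xi=\theta\nu$, where $\nu(y)=p(y)\omega_y/(cT)$ is a probability distribution on the traps. Then $\zeta=\theta(\nu-p)$. The last two terms of (16) equal $\sum_{y,y'}\nu(y)\nu(y')\Psi(y,y')$, with
$$\Psi(y,y')=\theta^2\big(1_y-p,\Gamma_\kappa(1_{y'}-p)\big)-\theta\big[k(y)+k(y')-2(k,p)\big].$$
By construction $\sum_{y,y'} p(y)p(y')\Psi(y,y')=0$.

To estimate $\Psi$, write $\Gamma_\kappa=k+D$. In Fourier space,
$$|D(0)-D(x)|\le C\int\frac{\mu\,|\mathbf p|\,|x|}{|\mathbf p|^2(\mu+|\mathbf p|^2)}\,d^2\mathbf p\le Ch|x|.$$
The constant $D(0)$ drops out of $\Psi$, because $1_y-p$ is neutral. Therefore
$$\Psi(y,y')=\theta^2k(y-y')-\theta k(y)-\theta k(y')+O\big(\eta(y)+\eta(y')\big).$$
In particular,
$$
\begin{gathered}
\Psi(y,y)\le\theta^2g+C\eta(y),\qquad |\Psi(y,y)|\le Cg\,\eta(y),\\
\sum_{y'}p(y')|\Psi(y,y')|\le C\big(k(y)+\eta(y)\big).
\end{gathered}\tag{19}
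$$

*Averaging.* The function $\Theta(T)=T^{-2}1_{\{T\ge1/2\}}$ satisfies $|\Theta(1+x)-1+2x|\le Cx^2$ for all $x\ge-1$. Condition on traps at $y,y'\notin R$, where $y=y'$ is allowed. Then $T-1$ has variance $O(1/g)$. Since $p/c\le Ck/g$, its mean is $O(\epsilon_{yy'})$, where
$$\epsilon_{yy'}=Y+\frac{1+k(y)+k(y')}{g}\le C.$$
The conditional mean of $\Theta(T)$ is thus $1+O(\epsilon_{yy'})$, and
$$\mathbb E\big[\nu(y)\nu(y');\,T\ge\tfrac12\big]=p(y)p(y')\Big(1+\frac{1-c}{c}1_{\{y=y'\}}\Big)\big(1+O(\epsilon_{yy'})\big).$$

Multiply by $\Psi(y,y')$ and sum over $y,y'\notin R$. By (19), the moment bounds and $gp/c\le Ck$, the error terms add up to $O(Y+1/g)$. Two main terms remain. Since the sum of $p(y)p(y')\Psi(y,y')$ over all pairs vanishes, the first is
$$\sum_{y,y'\notin R}p(y)p(y')\Psi(y,y')\le C\sum_{y\in R}p(y)\big(k(y)+\eta(y)\big).$$
The right side also dominates $Y$. By (11) and (19), the second is
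$$\frac{1-c}{c}\sum_{y\notin R}p(y)^2\Psi(y,y)\le\frac{1-c}{c}\sigma^2g\|k\|^2+\frac Cg\le\sigma\|k\|^2+\frac Cg.$$
Its leading part cancels the term $-\sigma\|k\|^2$ in (16). Since $g-\sigma\|k\|^2\ge0$, we may drop the restriction $T\ge1/2$ on that constant. Altogether
$$g(0,R)\le g+\frac{C(1+\lambda N_0)}{g}+C\mu\sum_{y\in R}k(y)\big(k(y)+\eta(y)\big).$$
Splitting the sum at $|y|=\ell$ and using (12) and (17) proves (15).

### C. Visited Sites in a Slab

To average (15) over paths, we must show that $R$ is sparse. Let $J$ be the slab formed by the $3\ell$ levels $i,\dots,j$, where $0\le i<j\le n$. We claim that
$$\big\langle(\lambda|R\cap J|)^4\big\rangle_n\le C,\qquad \Big\langle\sum_{y,z\in R\cap J}K(y-z)\Big\rangle_n\le\frac{CM}{\lambda g}.\tag{20}$$

*Cutting the path.* Write $w=w_1w_2w_3$, cutting at the first visit to level $i$ and at the last visit to level $j$. Up to translations, the three pieces can be chosen independently, and $w_2$ is an arbitrary path from level $i$ to level $j$. All visits to $J$ belong to $w_2$.

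Let $s_1,s_3$ count the sites of $w_1,w_3$ other than the cut points. These sites lie on opposite sides of $J$, so
$$s_1+s_3+|R\cap J|\le s\le s_1+s_3+s(w_2).$$
Use the first inequality in the numerator of a probability and the second in its denominator $A_n$. The sums over $w_1$ and $w_3$ cancel, leaving
$$\operatorname{Prob}_n(w_2)\le\frac{(2de^u)^{-|w_2|}\,e^{-\lambda|R\cap J|}}{A_{3\ell-1}}.\tag{21}$$

We have $A_{3\ell-1}\ge\ell/C$. To see this, run a free unbiased walk for $t=\ell^2$ steps. Its number of visits to level $3\ell-1$ has mean $\asymp\ell$ and second moment $O(\ell^2)$. It therefore exceeds $\ell/C$ with probability at least $1/C$. Moreover, $k(z)/g$ is the generating function of the hitting time of $z$, so
$$\lambda E[s]\le\lambda(1+\mu)^t\sum_zk(z)/g\le C.$$
By Markov's inequality we can also require $\lambda s\le C$, with a larger constant. Finally $ut\le\gamma\ell^2\le C$, and the lower bound follows.

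*An auxiliary walk.* Consider an unbiased walk killed only by traps placed in $J$, with concentration $c'=1-e^{-\lambda/3}$. For a start at $x$, let $F(x,y)$ be its probability of reaching $y$ alive, and let $B(x,y)$ be its mean number of visits to $y$. Both are averaged over the traps. Let $B_m(x)$ be the sum of $B(x,y)$ over level $m$.

The walk survives its first $l$ distinct sites in $J$ with probability $(1-c')^l$. Hence
$$\sum_{y\in J}F(x,y)\le\frac1{c'},\qquad \sum_{y\in J}B(x,y)\le\frac{Cg}{c'}\le C\ell^2.\tag{22}$$
For $d\ge3$ the second bound follows from $B\le F/q_d$. For $d=2$, condition on the path up to its $l$-th new site in $J$, and on survival. The level through this site lies in $J$ and contains at most $l$ explored sites. By (13), the site receives on average at most $C\ln(3+l+1/c')$ visits. Summing with weights $(1-c')^l$ gives (22).

For two levels $m,m'$, the function $|x_1-m|-|x_1-m'|$ is bounded in modulus by $|m-m'|$. Its Laplacian is $(1_{\{x_1=m\}}-1_{\{x_1=m'\}})/d$. Optional stopping gives $B_m\le B_{m'}+2d|m-m'|$. Averaging over the levels $m'$ of $J$, we find
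$$B_m(x)\le C\ell+2d\operatorname{dist}(m,[i,j]).\tag{23}$$
The first bound in (20) now follows from (21), (23) and $X^4e^{-X}\le Ce^{-X/3}$.

*Pairs of sites.* The function $\psi=k(\cdot-z)/g$ satisfies $\psi(z)=1$ and $\Delta\psi\le\mu\psi$. Stopping the auxiliary walk at $z$ or at a trap gives
$$gF(y,z)\le k(y-z)+\mu\sum_xB(y,x)k(x-z).$$
For $y\in J$, Eqs. (14) and (23) then yield
$$\sum_zF(y,z)K(z-y)\le\frac{CM}{g}\Big[1+\mu\sum_mB_m(y)e^{-ah|m-y_1|}\Big]\le\frac{CM}{g}.\tag{24}$$

In the second sum of (20) we may assume, at the cost of a factor 2, that $y$ is first visited no later than $z$. Cut $w_2$ at its first visits to $y$ and to $z$. The number $|R\cap J|$ is at least the arithmetic mean of the corresponding numbers for the three pieces. The weight (21) is thus bounded by a product of three auxiliary weights. If $x$ is the starting point of $w_2$, the average in (20) is at most
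$$\frac C\ell\sum_{y,z\in J}F(x,y)F(y,z)K(z-y)B_j(z).$$
By (22)–(24), this is at most $CM/(\lambda g)$, which completes the proof of (20).

### D. Decay Rate and Velocity

Divide the levels into blocks of width $\ell$, and let $n_i$ be the number of visited sites in block $i$. For $z$ in block $i$ we have $N_z\le C\sum_{i'}e^{-a|i-i'|}n_{i'}$. The inequalities of Hölder and Young give
$$\sum_{z\in R}(1+\lambda N_z)^3\le C\sum_i(n_i+\lambda^3n_i^4).$$
The kernel $K$ connects only equal or adjacent blocks.

Now sum (15) over $z\in R$ and average. At most $n/\ell$ blocks lie, together with both neighbors, between levels $0$ and $n$. By (14) and (20), each of them contributes at most $Cg\delta/\lambda$ to the error.

The visits to all other blocks belong to the middle pieces $w_2$ of the two slabs that start at level $0$ and end at level $n$. Since $u>0$, Eq. (21) gives the lengths of these pieces exponential tails, uniformly in $n$. Their contribution therefore stays bounded as $n\to\infty$ at fixed $h$ and $\lambda$.

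Insert this into (8), use $e^u\le e^\gamma=1/(qg)$, divide by $n$, and pass to the limit. The result is $q\tau\le r+C\delta/(\lambda\ell)$, that is,
$$\rho\ge q-\frac{C\delta\,v}{\lambda\ell}.$$
Convexity gives $v\le f(2h,\lambda)/h\le\gamma(2h)/h\le Ch$. Also $h/(\lambda\ell)\le Cq$ by (10). Hence
$$\rho\ge(1-C\delta)\,q.\tag{25}$$

It remains to remove assumption (10). Fix a small $h$.

Suppose that $f>0$ at $\lambda=2\gamma/q$. Then (7) and (25) would give $\gamma>\alpha\ge2\gamma(1-C\delta)$, which is false. Since $f$ is nonincreasing in $\lambda$, it vanishes for all $\lambda\ge2\gamma/q$.

At $\lambda=\gamma/(2q)$ we have $f>0$ by (5), so (25) holds there. By (6), $-\rho$ is a subgradient of the convex function $f(h,\cdot)$. Thus $\rho$ can only be larger at smaller $\lambda$.

Inequality (25) therefore holds wherever $f>0$. With (7) it proves (2) for $h>h_c$, and continuity extends (2) to $h=h_c$.

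## IV. The Transition Point

By (5), $h_c\to0$ as $c\to0$. At the transition $\alpha=\gamma$, so (2) becomes
$$\gamma(h_c)=\lambda\,q(h_c)\,[1-O(\delta)],\qquad v_c=\gamma'(h_c)\,[1+O(\sqrt\delta)].\tag{26}$$
We also have $\lambda=c+O(c^2)$, $\gamma=h^2/(2d)+O(h^4)$ and $\gamma'=h/d+O(h^3)$.

In $d=2$, the sum (1) is $2/\pi$ times the complete elliptic integral of the first kind with modulus $e^{-\gamma}$. In higher dimensions we use $p_t(0)=2(d/2\pi t)^{d/2}[1+O(1/t)]$ for even $t$. This gives the classical expansions [16,17]
$$
\frac1q=\begin{cases}
\pi^{-1}\ln(8/\gamma)+O(\gamma\ln\gamma^{-1}),&d=2,\\
q_3^{-1}-\dfrac{3\sqrt6}{2\pi}\sqrt\gamma+O(\gamma),&d=3,\\
q_4^{-1}-\dfrac4{\pi^2}\gamma\ln\gamma^{-1}+O(\gamma),&d=4,\\
q_d^{-1}+O(\gamma),&d\ge5.
\end{cases}\tag{27}
$$

For $d\ge3$, one iteration of (26), starting from $\gamma\simeq q_dc$, gives (3). For $d=2$, put $X=\ln(8/\gamma(h_c))$. Then $\gamma(h_c)X=\pi c\,[1+O(X^{-2})]$. Taking logarithms,
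$$X=L+\ln X+\ln(8/\pi)+O(X^{-2}).$$
Hence $X=L+\ln L+\ln(8/\pi)+O(L^{-1}\ln L)$, which gives the first line of (3). The second relation in (26) is (4).

The error in the first relation of (26) really has order $\delta\asymp q^2$ in $d=2$. Apply Jensen's inequality to the walk with the weaker field $h'=(1-\epsilon)h$:
$$f(h,\lambda)\ge\gamma(h')+(h-h')\gamma'(h')-\lambda q(h')\ge\gamma(h)-\tfrac12\epsilon^2h^2-\lambda q(h').$$
Take $h=h_c$ and $\epsilon=\epsilon_0q$, with $\epsilon_0>0$ fixed. For small $c$, Eq. (27) gives $q-q(h')\ge\epsilon q^2/C$, and (5) gives $h^2\le C\lambda q$. Since $f(h_c,\lambda)=0$,
$$1-\frac{\gamma}{\lambda q}\ge\Big(\frac{\epsilon_0}{C}-C\epsilon_0^2\Big)q^2.$$
The coefficient is positive when $\epsilon_0$ is small.

## V. Related Models

### A. Soft Traps

Let $d\ge3$, and let the walker survive each visit to $z$ with probability $e^{-V(z)}$. The $V(z)\ge0$ are independent copies of a variable $V$ that is not identically zero and has $0$ in its support. Define, as in [9],
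$$\mathcal I=q_d\,\mathbb E\,\frac{1-e^{-V}}{1-(1-q_d)e^{-V}}.$$
*If the law of $V$ varies so that $V\to0$ in probability, then*
$$h_c\simeq\sqrt{2d\,\mathcal I},\qquad v_c\simeq\sqrt{2\mathcal I/d}.\tag{28}$$
The first formula is that of Mountford and Mourrat. The second is the speed they proposed. By Theorem C of [6], $v_c$ is also the speed of walkers conditioned to reach a remote site on the axis.

To prove (28), put $\varphi(j)=-\ln\mathbb E\,e^{-jV}$. This function is concave and nondecreasing, so $\varphi(1)\le\varphi(j)\le j\varphi(1)$. Replace $s$ by $\Phi=\sum_z\varphi(j_z)$, where $j_z$ counts the visits to $z$, and work at $\lambda=1$. Like $s$, the quantity $\Phi$ is subadditive, nondecreasing along a path, and at most linear in its length. The derivation of the left inequality in (7) therefore applies, with $\rho$ a limit point of $\langle\Phi\rangle_n/\langle|w|\rangle_n$.

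For the free biased walk, the site occupied at a typical time receives $j$ visits in total with probability $jq^2(1-q)^{j-1}$. Jensen's inequality thus gives
$$\alpha\le q^2\sum_{j\ge1}\varphi(j)(1-q)^{j-1}\le\varphi(1).\tag{29}$$

For a lower bound on $\rho$, fix $z$ and the potential at all other sites. The crossing paths with exactly $j\ge1$ visits to $z$ have total weight proportional to $y^je^{-\varphi(j)}$, where $y\le1-q_d$ is the weight of one return. Since $\varphi(j)/j$ is nonincreasing, the ratio of the means of $\varphi(j)$ and $j$ is nonincreasing in $y$. Averaging over the other sites and summing over $z$ gives
$$\rho\ge\frac{\sum_{j\ge1}\varphi(j)e^{-\varphi(j)}(1-q_d)^{j-1}}{\sum_{j\ge1}j\,e^{-\varphi(j)}(1-q_d)^{j-1}}.\tag{30}$$

As $V\to0$ we have $\varphi(1)\to0$, so (29) forces $h_c\to0$ and $q(h_c)\to q_d$. Moreover
$$\mathcal I=q_d^2\sum_{j\ge1}(1-e^{-\varphi(j)})(1-q_d)^{j-1}\asymp\varphi(1).$$
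By dominated convergence, the first bound in (29) at $h=h_c$ and the bound (30) both equal $\mathcal I\,[1+o(1)]$. Letting $h\downarrow h_c$ in the left inequality of (7), we get $\gamma(h_c)\simeq\mathcal I$ and $(v_c-v_0)^2=o(\mathcal I)$. This proves (28).

### B. Polymers and Flux Lines

In the polymer language of [1], $h_c$ is the unfolding force and $v_c$ is the extension per monomer at unfolding. The square-root dependence on the attraction $\lambda$ proposed there holds for $d\ge3$, with the amplitudes in (3) and (4). In the plane it acquires a logarithmic factor.

A flux line in a three-dimensional sample has two transverse directions, so it corresponds to $d=2$. Within the mapping of [1], its slope jumps by $v_c\simeq\sqrt{\pi c/\ln(1/c)}$ at low defect concentration.

## VI. Conclusion

For weak bias, the decay rate in the whole drifting phase equals $\lambda q(h)$ up to a controlled error, and the survivors move at nearly the free velocity. Both statements remain true at the transition. They determine the velocity jump asymptotically in every dimension $d\ge2$, and the critical bias beyond leading order in $d=2,3,4$. The $\sqrt c$ laws fail in the plane because the escape probability vanishes logarithmically with the bias.

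Our results concern trap-averaged quantities and a bias along a lattice axis. Formally differentiating $f\approx\gamma-\lambda q$ suggests the sharper formula $v\approx v_0-\lambda q'(h)$. This correction lies within the error of (4), and we have not proved it.

## References

1. V. Mehra and P. Grassberger, arXiv:cond-mat/0107525.
2. T. Eisele and R. Lang, Probab. Theory Relat. Fields **74**, 125 (1987).
3. A.-S. Sznitman, *Brownian Motion, Obstacles and Random Media* (Springer, 1998).
4. M. Flury, Stoch. Proc. Appl. **117**, 596 (2007).
5. J. Ding, R. Fukushima, R. Sun and C. Xu, arXiv:1904.07433.
6. D. Ioffe and Y. Velenik, Commun. Math. Phys. **313**, 209 (2012); arXiv:1104.4615, Theorems A and C.
7. E. Kosygina and T. Mountford, arXiv:1103.0515.
8. W.-M. Wang, Probab. Theory Relat. Fields **119**, 453 (2001); E. Kosygina, T. Mountford and M. Zerner, arXiv:0903.4928.
9. T. Mountford and J.-C. Mourrat, arXiv:1206.6568 and arXiv:1404.7051. The question about the speed is in the introduction of the first paper.
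10. M. Bixon and R. Zwanzig, J. Chem. Phys. **75**, 2354 (1981); W. Th. F. den Hollander, J. Stat. Phys. **37**, 331 (1984).
11. D. S. Dean, C. Sire and J. Sopik, arXiv:cond-mat/0604456.
12. M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **32**, 721 (1979).
13. J. Rubinstein and S. Torquato, J. Chem. Phys. **88**, 6372 (1988).
14. H. B. Rosenstock, J. Math. Phys. **11**, 487 (1970).
15. N. Kubota, arXiv:2205.14356; see also T. T. H. Le, arXiv:1306.5152.
16. G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).
17. E. W. Montroll and G. H. Weiss, J. Math. Phys. **6**, 167 (1965).
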